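# Covariances determine the joint law of colored heights in the stochastic six-vertex model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the colored stochastic six-vertex model on an arbitrary wiring diagram, with arbitrary repetitions among the rapidities. We prove that the joint law of any family of colored heights on the outgoing boundary depends only on explicit data attached to pairs of heights. For distinct rapidities, and in many other cases, these data are determined by the means and covariances of the variables $q^h$. In those cases this classifies all identities in law between such families. The results extend the shift-invariance theorem of Borodin, Gorin and Wheeler and its generalization by Galashin. They also give new identities for the homogeneous model on $\mathbb Z^2$.

## 1. Introduction

### 1.1 Previous results

Borodin, Gorin and Wheeler [BGW, Theorem 1.2] proved that one colored height in the quadrant can be shifted without changing its joint law with heights that cross it. They first found an identity of covariances [BGW, §3], and needed a different argument for the full law.

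The strongest result I know for this model is Galashin's [G]. On a skew domain of $\mathbb Z^2$, each height is attached to a rectangle. He proved that the joint law is preserved whenever the row and column rapidities can be permuted so that each rectangle keeps its own rapidities. Thus, on skew domains with distinct rapidities, the marginals determine the joint law. This fails on general wiring diagrams, where Galashin conjectured that a form of shift-invariance still holds.

Bufetov and Korotkikh [BK] reproved part of his theorem using moment formulas on skew domains. Dauvergne [D] found many symmetries of last passage percolation and the log-gamma polymer using RSK. Other models are treated in [K, Z, H, L].

### 1.2 The model

Let $\mathcal Z$ be a finite set of variables, the *rapidities*. A *diagram* consists of an input word of length $n$ in the alphabet $\mathcal Z$, with repetitions allowed, and a finite sequence of *vertices*. Each vertex has a level $\ell\in\{1,\dots,n-1\}$.

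Initially position $i$ carries color $i$. Suppose that a vertex at level $\ell$ finds the letters $y,x$ at positions $\ell,\ell+1$, and put
$$p=\frac{x-y}{x-qy}.$$
The vertex exchanges the two letters. It exchanges the two colors with probability $p$ if the larger color is at $\ell+1$, and with probability $qp$ otherwise. These are the weights of [BGW].

All probabilities are rational functions of $q$ and the rapidities. Equality of laws or moments means equality of these rational functions. It implies equality in the usual sense whenever the weights lie in $[0,1]$.

For $0\le i,j\le n$, define the height
$$h(i,j)=\#\{\text{colors}>i\text{ that end at positions}\le j\}.$$
Let $S(i)\in\mathbb Z^{\mathcal Z}$ count the first $i$ letters of the input word, and let $T(j)$ count the first $j$ letters of the output word. Put $\delta(i,j)=T(j)-S(i)$. Vectors are ordered coordinatewise, and $e_z$ denotes a coordinate vector.

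Call a vector *mixed* if it has both a positive and a negative entry. We will often use the following fact:

$(*)$ A vector lying between two mixed vectors is mixed.

If $\delta(i,j)$ is not mixed, then $h(i,j)$ is deterministic (Remark 6). So we define a *family* to be a finite indexed list of pairs $(i_k,j_k)$ for which each $\delta_k=\delta(i_k,j_k)$ is mixed. We write $h_k,S_k,T_k$ accordingly.

For two members $k,l$ of a family, put
$$\delta^+_{kl}=\max(T_k,T_l)-\min(S_k,S_l),\qquad \delta^-_{kl}=\min(T_k,T_l)-\max(S_k,S_l).$$
Then $\delta^-_{kl}\le\delta_k,\delta_l\le\delta^+_{kl}$ and $\delta^+_{kl}+\delta^-_{kl}=\delta_k+\delta_l$. The pair has exactly one of three types.

- It is *crossing* if $(i_k-i_l)(j_k-j_l)\le0$. Equivalently, $\{\delta^+_{kl},\delta^-_{kl}\}=\{\delta_k,\delta_l\}$.
- It is *separated* if one of $\delta^\pm_{kl}$ is not mixed. Equivalently, $\delta^+_{kl}\ge0$ or $\delta^-_{kl}\le0$.
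- It is *linked* otherwise.

The *overlap* $\Omega_{kl}$ is the symbol $\varnothing$ for a separated pair, and is $(\delta^+_{kl},\delta^-_{kl})$ otherwise.

### 1.3 New results

**Theorem 1.** *Take two families with the same index set, on two arbitrary diagrams over $\mathcal Z$. Mark the second family by primes. Consider the following statements.*

**(a)** *The vectors $(h_k)$ and $(h'_k)$ have the same law.*

**(b)** *The vectors $(q^{h_k})$ and $(q^{h'_k})$ have the same means and covariances.*

**(c)** *$\delta_k=\delta'_k$ and $\Omega_{kl}=\Omega'_{kl}$ for all $k,l$.*

**(d)** *The index set splits into blocks with two properties. First, any two members of different blocks are crossing in both families or separated in both. Second, each block is moved by a translation or a half-turn. That is, for some vector $\epsilon$ depending on the block, one of the following holds for all its members:*
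$$(S'_k,T'_k)=(S_k+\epsilon,\,T_k+\epsilon)\qquad\text{or}\qquad(S'_k,T'_k)=(\epsilon-T_k,\,\epsilon-S_k).$$

*Then* (c) $\Leftrightarrow$ (d) $\Rightarrow$ (a) $\Rightarrow$ (b). *All four statements are equivalent under the following condition.*

**(U)** *There are no $k\ne l$ and $x,y\in\mathcal Z$ with $(\delta_k+\delta_l)(x)=-(\delta_k+\delta_l)(y)\ge4$.*

Condition (U) is automatic when the rapidities are distinct, because the entries of each $\delta_k$ then lie in $\{0,\pm1\}$.

Pair data are really needed. With input word $yzx$ and output word $xzy$, both $h(1,1)$ and $h(2,2)$ have $\delta=e_x-e_y$. The vectors $(h(1,1),h(2,2))$ and $(h(1,1),h(1,1))$ therefore have the same marginals. Their overlaps differ, and hence so do their laws.

A skew domain of $\mathbb Z^2$ is a diagram, with positions numbered from south-east to north-west. We let rows and columns use disjoint sets of variables. A member of a family is then a rectangle $R_k$ of vertices. Its south-west corner lies on the incoming boundary and its north-east corner on the outgoing boundary. The height $h_k$ counts the paths that traverse $R_k$ from left to right.

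**Corollary 2.** *On skew domains, the law of $(h_k)$ depends only on which intersections $R_k\cap R_l$ are nonempty (including $k=l$), and on the multisets of row and column rapidities of the nonempty ones. In the homogeneous model it depends only on the widths and heights of these intersections.*

For distinct rapidities, the rapidities of $R_k\cap R_l$ are determined by those of $R_k$ and $R_l$, so we recover Galashin's theorem.

In the homogeneous model Corollary 2 says more. Writing columns first, take
$$R_1=[1,10]\times[5,6],\quad R_2=[7,12]\times[0,5],\quad R_3=[4,5]\times[1,10],\quad R_4=[5,12]\times[0,3].$$
Moving $R_3$ and $R_4$ one column to the right preserves the joint law. This is not an instance of Galashin's theorem, because the number of columns common to $R_1$ and $R_4$ changes. It is a six-vertex analogue of Dauvergne's sliding of interlocking pieces [D].

The next corollary is shift-invariance on all wiring diagrams, at multiple times. I state it in the present notation and do not claim a word-for-word match with the conjecture in [G]. For integer intervals, $I\le I'$ means $\max I\le\min I'$.

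**Corollary 3.** *Take two diagrams, intervals $I_1\le\dots\le I_g$ and $J_1\ge\dots\ge J_g$, and integers $\Delta_a$ such that the intervals $I_a+\Delta_a$ and $J_a+\Delta_a$ satisfy the same inequalities. Suppose that*
$$h(i,j)\overset d=h'(i+\Delta_a,\,j+\Delta_a)$$
*individually, for each $a$ and each $(i,j)\in I_a\times J_a$. Then these identities hold jointly.*

*Now apply any further vertices at levels $\ell$ interior to the intervals $J_a$ in the first model, and at the corresponding levels $\ell+\Delta_a$ in the second. Use the same, arbitrary, values of $p$ in both models. Then the whole trajectories of these heights have the same joint law.*

**Scope.** The classification concerns heights on one outgoing boundary. For multiple times I prove only the sufficient condition of Corollary 3.

Condition (U) cannot simply be dropped. In the homogeneous model, reflecting in the diagonal and reversing the colors preserves the weights [BGW, §4.3] and the height of a square. So two $2\times2$ squares sharing a column have the same joint law as two sharing a row, although (c) fails. Condition (U) does hold in the homogeneous model if, for example, every rectangle is taller than it is wide.

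**Method.** We write joint moments as sums of contour integrals indexed by permutations (§2). Only permutations that respect the blocks contribute, and their integrands factor over the blocks (§§3–4). The converse is read off from the formulas for the first two moments (§6).

## 2. A moment formula on arbitrary diagrams

The formula in this section has the form of a nested Bethe ansatz, as in [TW], and is a variant of the formula in [BK]. The induction on vertices through a local relation follows [BK]. Here the contours depend on the term, which will allow us to discard terms one at a time.

In §§2–4 we take $0<q<1$ and specialize the variables of $\mathcal Z$ to distinct points of the unit circle. Such parameter values are Zariski dense, so they suffice for proving rational identities.

### 2.1 Yang–Baxter coefficients

Let $H_1,\dots,H_{r-1}$ generate the Hecke algebra of $\mathfrak S_r$, with $(H_c+1)(H_c-q^{-1})=0$ and standard basis $H_\pi$. Put
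$$\kappa_{ab}=\frac{(q-1)w_b}{w_b-qw_a},\qquad K_{ab}=1+\kappa_{ab}=\frac{q(w_b-w_a)}{w_b-qw_a}.$$
For $\rho\in\mathfrak S_r$, write $a\to b$ if $a<b$ and $\rho(a)>\rho(b)$. Define $Y^{\rm id}=1$ and
$$Y^{s_c\rho}=(\kappa_{ab}+K_{ab}H_c)\,Y^\rho\qquad\text{if }a=\rho^{-1}(c)<b=\rho^{-1}(c+1).$$
The factor here equals $K_{ab}\bigl(H_c+\frac{1-q^{-1}}{1-w_a/w_b}\bigr)$, the standard solution of the Yang–Baxter equation. Hence $Y^\rho$ does not depend on the reduced word used. These elements form the Yang–Baxter basis of [LLT]. Galashin [G] uses this basis with the rapidities as parameters. Our parameters will be integration variables.

Write $Y^\rho=\sum_\pi Y^\rho_\pi H_\pi$. By the subword property, $Y^\rho_\pi=0$ unless $\pi\le\rho$ in Bruhat order. For $s=s_c$, $\rho<s\rho$ and $\pi_0<\pi_1=s\pi_0$, the definition reads
$$Y^{s\rho}_{\pi_0}=\kappa Y^\rho_{\pi_0}+q^{-1}KY^\rho_{\pi_1},\qquad Y^{s\rho}_{\pi_1}=KY^\rho_{\pi_0}+(q^{-1}K-1)Y^\rho_{\pi_1},\tag{1}$$
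where $\kappa=\kappa_{ab}$ and $K=K_{ab}$.

### 2.2 Contours

Put
$$\varphi(s)=\frac{1-qs}{1-s},\qquad g_\delta(w)=\prod_{z\in\mathcal Z}\varphi(zw)^{\delta(z)}.$$
Direct computation gives
$$E(s,t):=\varphi(s)\varphi(t)-(1+q)\varphi(s)+q=\frac{(1-q)(t-qs)}{(1-s)(1-t)},$$
and therefore
$$\varphi(t)-\varphi(s)=\frac{t-s}{t-qs}E(s,t),\qquad(\varphi(s)-q)(\varphi(t)-1)=\frac{(1-q)t}{t-qs}E(s,t).\tag{2}$$

We integrate $w_a$ counterclockwise over a curve $|w|=R_a(w/|w|)$, where $R_a$ is positive, continuous and piecewise smooth. Each integration includes the usual Cauchy normalization.

Given $\rho$ and vectors $\delta^1,\dots,\delta^r$, call the curves *admissible* if:

- the $a$-th curve has $1/z$ inside when $\delta^a(z)>0$, and has $1/(qz)$ outside when $\delta^a(z)<0$;
- $R_b<qR_a$ whenever $a\to b$ in $\rho$.

The function $Y^\rho_\pi\prod_a g_{\delta^a}(w_a)/w_a$ has no pole on an admissible system. Admissible tuples $(R_a)$ form a convex set. By Cauchy's theorem, the integral of this function is the same over all of them.

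**Lemma 4.** *Let $S_1\le\dots\le S_r$ lie in $\mathbb Z^{\mathcal Z}$ and $\tau_1\le\dots\le\tau_r$ in $\mathbb R^{\mathcal Z}$. There are curves, depending only on the vectors $\eta_a=\tau_{\rho(a)}-S_a$, that are admissible for $\rho$ and all integer vectors $\delta^a$ with $\|\delta^a-\eta_a\|_\infty\le\frac12$.*

*Proof.* Let $\hat\eta_a$ be the function on the unit circle that equals $\eta_a(z)$ at $1/z$ and is linear on the arcs between these points. Take $R_a=q^{2a-(4r+4)\hat\eta_a}$. Then $R_a(1/z)>1$ if $\delta^a(z)>0$, and $R_a(1/z)<1$ if $\delta^a(z)<0$. If $a\to b$, then $a<b$ and $\eta_a\ge\eta_b$, so $R_b\le q^2R_a$. ∎

### 2.3 The formula

**Proposition 5.** *On any diagram, for $i_1\le\dots\le i_r$, $j_1\le\dots\le j_r$ and $\pi\in\mathfrak S_r$,*
$$\mathbb E\prod_{a=1}^rq^{h(i_a,j_{\pi(a)})}=\sum_{\rho\in\mathfrak S_r}\mathcal I^\rho_\pi,\qquad \mathcal I^\rho_\pi=\oint Y^\rho_\pi\prod_{a=1}^rg_{\delta(i_a,j_{\rho(a)})}(w_a)\frac{dw_a}{w_a},\tag{3}$$
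*where each term is integrated over admissible curves.*

*Proof.* Fix the $i_a$. We use the curves of Lemma 4 with $\tau_c=T(j_c)$, unless stated otherwise.

*Step 1: ties.* Suppose $j_c=j_{c+1}$, and let $s=s_c$. The terms $\rho$ and $s\rho$ have the same curves and the same product of $g$'s. By (1), the coefficients of $H_\pi$ and $H_{s\pi}$ in $Y^\rho+Y^{s\rho}$ are equal. So the right side of (3), like the left, depends only on the vector $\mathbf m$ with $m_a=j_{\pi(a)}$.

*Step 2: a two-body relation.* Let $\nabla_a$ increase $m_a$ by one. We claim that each side $F$ of (3) satisfies
$$(\nabla_a-q)(\nabla_b-1)F(\mathbf m)=0\qquad\text{if }a<b\text{ and }m_a=m_b=\ell-1<n.\tag{4}$$

On the left side, $\nabla_a$ multiplies the random product by $\xi_a$. Here $\xi_a=q$ if the color at position $\ell$ exceeds $i_a$, and $\xi_a=1$ otherwise. Since $i_a\le i_b$, we have $(\xi_a-q)(\xi_b-1)=0$.

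On the right side, give $a,b$ adjacent ranks $c,c+1$, above all other coordinates $\le\ell-1$ and below all coordinates $\ge\ell$. Let $\pi_0$ be this ranking, and put $s=s_c$ and $\pi_1=s\pi_0$. Compute $(\nabla_b-1)F$ using $\pi_0$, and $\nabla_a(\nabla_b-1)F$ using $\pi_1$.

Let $z$ be the $\ell$-th output letter, and take $\tau_c=\tau_{c+1}=T(\ell-1)+e_z/2$. Then all the integrals belonging to a pair $\rho<s\rho$ use the same curves. Put $f=\varphi(zw_{\rho^{-1}(c)})$, $f'=\varphi(zw_{\rho^{-1}(c+1)})$ and $E=ff'-(1+q)f+q$. Up to a common factor, their total integrand is
$$Y^\rho_{\pi_1}f'(f-1)+Y^{s\rho}_{\pi_1}f(f'-1)-qY^\rho_{\pi_0}(f'-1)-qY^{s\rho}_{\pi_0}(f-1).$$
By (1), this equals
$$Y^\rho_{\pi_0}\bigl[(f-q)(f'-1)+\kappa E\bigr]+Y^\rho_{\pi_1}\bigl[f-f'+q^{-1}KE\bigr].$$
Both brackets vanish by (2).

*Step 3: no vertices.* In this case each $\delta^a=\delta(i_a,j_{\rho(a)})$ is $\le0$ or $\ge0$. Multiply $R_a$ by $\lambda^{-a}$ if $\delta^a\le0$, and by $\lambda^{r+1-a}$ otherwise.

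Since $a\to b$ implies $\delta^a\ge\delta^b$, the curves remain admissible for $\lambda\ge1$. As $\lambda\to\infty$, we get $w_b/w_a\to0$ whenever $a\to b$. Thus $Y^\rho\to H_\rho$, while $g_{\delta^a}(w_a)\to q^{(j_{\rho(a)}-i_a)_+}$. So the right side of (3) is $\prod_aq^{(m_a-i_a)_+}$, which equals the left side.

*Step 4: adding a vertex.* Assume (3), and append a vertex at level $\ell$ with letters $y,x$. If no coordinate of $\mathbf m$ equals $\ell$, neither side changes. If exactly one coordinate $m_a$ equals $\ell$, both sides change by the four-point relation of [BG]:
$$F^{\rm new}=F+p\bigl(\nabla_a-(1+q)+q\nabla_a^{-1}\bigr)F.\tag{5}$$

For the left side, let $\xi,\xi'\in\{1,q\}$ be the factors contributed to $q^{h(i_a,\cdot)}$ by positions $\ell,\ell+1$. The expected change of $\xi$ is $p(\xi\xi'-(1+q)\xi+q)$ in each of the four cases.

For the right side, one ranking $\pi$ serves for all terms of (5). Taking $\tau_{\pi(a)}=T(\ell-1)+(e_x+e_y)/2$ gives common curves. The identity of integrands is then $\varphi(xw)=\varphi(yw)+pE(yw,xw)$, which follows from (2).

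Finally, suppose the coordinates equal to $\ell$ have indices $a_1<\dots<a_t$. Lower each of them by one to get $\mathbf m^-$. Telescoping and (4) give, for either side of (3) on the new diagram,
$$F(\mathbf m)-F(\mathbf m^-)=\sum_{d=1}^t\nabla_{a_1}\cdots\nabla_{a_{d-1}}(\nabla_{a_d}-1)F(\mathbf m^-)=\sum_{d=1}^tq^{d-1}(\nabla_{a_d}-1)F(\mathbf m^-).$$
The last sum involves only vectors with at most one coordinate equal to $\ell$. This completes the induction. ∎

**Remark 6.** The heights determine the coloring, and the moments (3) determine their law. So the law of the coloring depends only on the input and output words.

Suppose $S(i)\le T(j)$. We may first permute the positions $>i$ so that the first $j$ letters have content $T(j)$, and afterwards use no vertex at level $j$. This gives $h(i,j)=j-i$. If $T(j)\le S(i)$, first permuting the positions $\le i$ gives $h(i,j)=0$ in the same way.

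## 3. Vanishing and factorization

In the setting of Proposition 5, regard $i_1,\dots,i_r$ as $r$ distinct *left endpoints* and $j_1,\dots,j_r$ as $r$ distinct *right endpoints*. A *chord* $(a,c)$ joins the $a$-th left endpoint to the $c$-th right endpoint. Its vector is $\delta(i_a,j_c)$, and we call the chord mixed if this vector is mixed. We identify a permutation $\rho$ with its set of chords $(a,\rho(a))$.

**Lemma 7.** *If all chords of $\pi$ are mixed and some chord of $\rho$ is not, then $\mathcal I^\rho_\pi=0$.*

*Proof.* Suppose some chord $(a,c)$ of $\rho$ has vector $\le0$, and choose $a$ maximal. There is no $b$ with $a\to b$, since the chord of $b$ would also have vector $\le0$. So the $a$-th curve can be shrunk to $0$ through admissible systems. In the limit, $\kappa_{ba}=0$ for all $b\to a$.

Choose the following reduced word for $\rho$. First put the chords $1,\dots,a-1$ in their final relative order. Then lower chord $a$ from rank $a$ to rank $c$. Finally sort the ranks above $c$. In the limit,
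$$Y^\rho=G_2\,H_cH_{c+1}\cdots H_{a-1}\,G_1,$$
where $G_1$ is generated by $H_1,\dots,H_{a-2}$ and $G_2$ by $H_{c+1},\dots,H_{r-1}$.

For $\sigma\in\mathfrak S_{a-1}$ we have $H_c\cdots H_{a-1}H_\sigma=H_{s_c\cdots s_{a-1}\sigma}$, and this permutation sends $a$ to $c$. Left multiplication by $G_2$ preserves the span of the basis elements with that property. So the limit of $Y^\rho_\pi$ is zero unless $\pi(a)=c$. But $\pi(a)\ne c$, because the chords of $\pi$ are mixed.

If instead some chord $(a,c)$ has vector $\ge0$, choose $a$ minimal and expand its curve to infinity. The same argument applies with the middle factor $H_{c-1}\cdots H_a$, with $G_1$ acting on ranks above $a$ and $G_2$ on ranks below $c$. ∎

For $C\subseteq\{1,\dots,r\}$, let $\sigma_C\in\mathfrak S_{|C|}$ denote the pattern of $\sigma$ on $C$.

**Lemma 8.** *Partition $\{1,\dots,r\}$ into blocks $C$. Suppose that $\sigma(C)=\rho(C)$ for every block, both for $\sigma=\pi$ and for all $\sigma$ in the possibly empty Bruhat interval $[\pi,\rho]$. Then*
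$$Y^\rho_\pi=\prod_CY^{\rho_C}_{\pi_C}\bigl((w_a)_{a\in C}\bigr)\prod_{\substack{a\to b\text{ in }\rho\\ a,b\text{ in different blocks}}}K_{ab}.\tag{6}$$

*Proof.* If $\pi_C\le\rho_C$ for all $C$, then $\pi\le\rho$, by using increasing transpositions inside each block. Hence both sides vanish when $\pi\not\le\rho$.

Assume $\pi\le\rho$ and induct on the length of $\rho$. The case $\rho={\rm id}$ is trivial. Otherwise choose $s=s_c$ with $s\rho<\rho$, and let $a\to b$ be the inversion that $s$ removes. By (1),
$$Y^\rho_\pi=\alpha Y^{s\rho}_\pi+\beta Y^{s\rho}_{s\pi}.\tag{7}$$
The coefficients depend only on $\kappa_{ab}$ and on whether $s\pi<\pi$. If $s\pi<\pi$, then $\beta=K_{ab}$.

By the lifting property [BB, Proposition 2.2.7], the map $\sigma\mapsto\sigma^+=\max(\sigma,s\sigma)$ preserves Bruhat order. Therefore
$$\pi^+\in[\pi,\rho],\qquad\text{and}\qquad\sigma^+\in[\pi,\rho]\ \text{ for all }\sigma\in[s\pi,s\rho].\tag{8}$$

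*Suppose $a,b$ lie in one block $C$.* Then $s$ preserves the image of every block. By (8), both pairs on the right of (7) satisfy the hypothesis. Substitute (6) for each of them. The factors belonging to $C$ combine to $Y^{\rho_C}_{\pi_C}$ by (7) in $\mathfrak S_{|C|}$. The other factors are common to both terms.

*Suppose $a,b$ lie in different blocks.* Then $\sigma$ and $s\sigma$ cannot both lie in $[\pi,\rho]$. Hence $\pi^+=\pi$ and $\pi\not\le s\rho$, and (7) becomes $Y^\rho_\pi=K_{ab}Y^{s\rho}_{s\pi}$.

If $\sigma\in[s\pi,s\rho]$, then $\sigma\ne\sigma^+$, since otherwise $\pi\le\sigma\le s\rho$. So $\sigma=s\sigma^+$, and (8) shows that $(s\pi,s\rho)$ satisfies the hypothesis. Its patterns on the blocks are those of $(\pi,\rho)$. Induction now gives (6). ∎

## 4. Proof that (d) implies (a)

### 4.1 Exchanging two chords

Consider chords $(a,c)$ and $(b,d)$ with $a<b$. If $c>d$, they *cross*, and we write $(a,c)\to(b,d)$. If $c<d$, their *box* is $[a,b]\times[c,d]$, and they are *linked* if every chord in the box is mixed. By $(*)$, this holds exactly when $(a,d)$ and $(b,c)$ are mixed.

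In particular, uncrossing two mixed crossing chords gives two mixed linked chords. Bruhat order is generated by such uncrossings. Hence the permutations whose chords are all mixed form a lower set in Bruhat order.

**Lemma 9.** *Let $P=(a,c)$ and $Q=(b,d)$ be linked, with $a<b$ and $c<d$. Put $U=(a,d)$ and $V=(b,c)$, so that $U\to V$. Let $X=(e,f)$ be a chord with other endpoints that is linked with neither $P$ nor $Q$. Then $X$ is linked with neither $U$ nor $V$, and*
$$\begin{aligned}X\to U&\iff X\to P\text{ and }X\to Q,&\qquad X\to V&\iff X\to P\text{ or }X\to Q,\\ V\to X&\iff P\to X\text{ and }Q\to X,&U\to X&\iff P\to X\text{ or }Q\to X.\end{aligned}$$

*Proof.* The chord $X$ is not in the box of $P,Q$, since it would then be linked with $P$. Outside that box, the four equivalences follow directly from the definition of $\to$.

Suppose $X$ is linked with $U$, with $e>a$ and $f>d$. If $e>b$, then the box of $U,X$ contains the box of $Q,X$. If $e<b$, then the boxes of $U,X$ and of $P,Q$ together cover the box of $P,X$. So $X$ is linked with $P$ or $Q$, a contradiction.

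The other three cases are that $X$ lies below $U$, above $V$, or below $V$. The covering argument carries over to them by transposing the plane, rotating it by $180^\circ$, or doing both. ∎

### 4.2 Matching the endpoints

Assume (d), so that $\delta_k=\delta'_k$ for all $k$. Heights take finitely many values, so it suffices to compare all mixed moments of the $q^{h_k}$. List the factors of a moment with multiplicity, and place copies of a member in the block of that member.

In each family, order the endpoints as follows.

- Order the left endpoints by increasing $i$, then by decreasing $j$, then by increasing place in the list.
- Order the right endpoints by increasing $j$, then by decreasing $i$, then by decreasing place in the list.

The two lists now define permutations $\pi$ and $\pi'$, all of whose chords are mixed. Two chords of $\pi$ cross exactly when the corresponding members are crossing. The arrow points from the member with larger $j-i$, or from the earlier member if these values agree. Since $j_k-i_k$ is the sum of the entries of $\delta_k$, this direction is the same in both families.

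Define a bijection $\Phi$ between the endpoints of the two lists. On a translated block, $\Phi$ sends the left and right endpoints of $k$ to the left and right endpoints of $k'$. On a half-turned block, it sends them to the right and left endpoints of $k'$.

With our rules for ties, $\Phi$ preserves both orders on a translated block and reverses both on a half-turned block. So, on chords with both endpoints in a given block, $\Phi$ preserves vectors, the relation $\to$, and linkedness.

Call $\rho$ *good* if $\rho\ge\pi$ and all its chords are mixed. Define goodness likewise in the primed family. By Lemma 7, only good permutations contribute to (3).

**Lemma 10.** *If $\rho$ is good, then:*

1. *each chord of $\rho$ has both endpoints in one block;*
2. *$\Phi(\rho)$ is good;*
3. *two chords of $\rho$ from different blocks are not linked, their images are not linked, and $X\to X'$ holds for two such chords if and only if $\Phi(X)\to\Phi(X')$.*

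*Proof.* For $\rho=\pi$, this follows from (d) and the discussion above.

If $\rho>\pi$, we can uncross two chords $U\to V$ of $\rho$ to get a good permutation $\sigma<\rho$, in which the new chords $P,Q$ are linked. By induction the lemma holds for $\sigma$. So $P$ and $Q$ lie in one block, which proves 1.

The permutation $\Phi(\rho)$ is obtained from $\Phi(\sigma)$ by replacing the linked chords $\Phi(P),\Phi(Q)$ with the mixed crossing chords $\Phi(U)\to\Phi(V)$. This proves 2.

For 3, apply Lemma 9 in both families. Its conclusions are symmetric in $P$ and $Q$, so it does not matter whether $\Phi$ reverses their order. ∎

By symmetry, $\Phi$ is a bijection between the good permutations of the two families.

### 4.3 Matching the integrals

Let $\rho$ be good, and give the chord $\Phi(X)$ the integration variable of $X$. By Lemma 10, $\Phi$ preserves the vectors of all chords of $\rho$ and all arrows between them. So $\mathcal I^\rho_\pi$ and $\mathcal I^{\Phi(\rho)}_{\pi'}$ have the same factors $g$ and the same admissible curves.

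Every element of $[\pi,\rho]$ is good, and therefore respects the blocks. The same is true in the primed family. Thus Lemma 8 applies to both coefficients. The factors $K_{ab}$ in (6) agree, and so do the factors of translated blocks.

Consider a half-turned block $C$ of size $t$. The element $Y^{\rho_C}$ is an ordered product of factors $\kappa_{ab}+K_{ab}H_c$, one for each crossing in a reduced drawing of $\rho_C$. Here $c$ is the level of the crossing, $a$ is the rising chord and $b$ is the falling chord.

Rotating the drawing by $180^\circ$ gives a reduced drawing of the corresponding pattern of $\Phi(\rho)$. The rotation reverses the order of the crossings and replaces $c$ by $t-c$. At each crossing the rising chord is still the rising chord. Hence the anti-automorphism $H_c\mapsto H_{t-c}$ sends $Y^{\rho_C}$ to its primed counterpart. It also permutes the standard basis and sends $H_{\pi_C}$ to its primed counterpart. So the two factors for this block agree as well.

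Therefore $\mathcal I^\rho_\pi=\mathcal I^{\Phi(\rho)}_{\pi'}$. Summing over good $\rho$ proves (a). ∎

## 5. Proof that (c) and (d) are equivalent

Translations and half-turns preserve $\delta_k$ and $\delta^\pm_{kl}$ within a block. The overlap of a crossing pair is determined by $\delta_k$ and $\delta_l$. So (d) implies (c).

Assume (c). Then every pair has the same type in both families. Take as blocks the connected components of the graph of linked pairs.

Let $k,l$ be linked, with $k$ *below* $l$, meaning $i_k<i_l$ and $j_k<j_l$. Then
$$S_l-S_k=\delta^+_{kl}-\delta_l,\qquad T_l-T_k=\delta^+_{kl}-\delta_k.$$
If $k$ is also below $l$ in the primed family, call the edge *even*. In that case $S'_k-S_k=S'_l-S_l$. Otherwise call the edge *odd*. In that case $S'_k+T_k=S'_l+T_l$.

A block whose edges are all even is translated, and a block whose edges are all odd is half-turned. So it remains to show that adjacent edges $kl$ and $lm$ have the same parity.

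Suppose they do not. Then $k$ and $m$ lie on the same side of $l$ in one family, say the unprimed one, and on opposite sides of $l$ in the other. In the unprimed family, either $k,m$ are crossing, or one of them, say $m$, lies between the other and $l$. In the second case
$$\delta^-_{kl}\le\delta^-_{km}\le\delta^+_{km}\le\delta^+_{kl}.$$
By $(*)$, the pair $k,m$ is not separated in either case.

Put $d_{kl}=|i_k-i_l|+|j_k-j_l|$. This is the sum of the entries of $\delta^+_{kl}-\delta^-_{kl}$, so (c) preserves it for pairs that are not separated. But then
$$d_{km}<d_{kl}+d_{lm}=d'_{kl}+d'_{lm}=d'_{km}=d_{km},$$
a contradiction. ∎

## 6. Proof that (b) and (U) imply (c)

### 6.1 The mean determines $\delta$

Formula (3) with $r=1$ gives the rational identity
$$\mathbb Eq^h=1+\sum_{x:\,\delta(x)>0}\operatorname*{Res}_{w=1/x}\frac{g_\delta(w)}w.$$
At a generic point of the hypersurface $x=qy$, two poles of $g_\delta$ collide exactly when $\delta(x)=a>0$ and $\delta(y)=-b<0$. In that case the leading term of the residue at $1/x$ is a nonzero multiple of
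$$\binom{-b}{a-1}\Bigl(\frac1x-\frac1{qy}\Bigr)^{1-a-b},$$
and the other residues are regular.

So the poles of the mean tell us whether $\delta$ is mixed. If it is, they determine its positive and negative supports, and all differences $\delta(x)-\delta(y)$ between them. This determines $\delta$ up to adding a constant on its support.

Now send the variables in the positive support to $\infty$ and those in the negative support to $0$. The mean is eventually the integral of $g_\delta(w)/w$ over the unit circle, and it tends to $q^{\sum_x\delta(x)_+}$. This fixes the constant. Hence (b) gives $\delta_k=\delta'_k$.

### 6.2 The covariance determines the overlap

Fix $k\ne l$, and put $u=\delta^+_{kl}$ and $v=\delta^-_{kl}$. The sum $u+v=\delta_k+\delta_l$ is now known. Let
$$A=\{x:v(x)>0\},\qquad B=\{y:u(y)<0\}.$$
The pair is separated exactly when $A\times B$ is empty. Since $u\ge v$, the sum $u+v$ is positive on $A$ and negative on $B$.

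For both permutations $\pi\in\mathfrak S_2$, formula (3) gives
$$\operatorname{Cov}(q^{h_k},q^{h_l})=\oint\kappa_{12}\,g_u(w_1)g_v(w_2)\frac{dw_1dw_2}{w_1w_2}=-\sum_{x\in A,\,y\in B}\ \operatorname*{Res}_{w_1=1/(qy)}\ \operatorname*{Res}_{w_2=1/x}\frac{\kappa_{12}\,g_u(w_1)g_v(w_2)}{w_1w_2}.\tag{9}$$
For the second equality, take residues inside the second curve and then outside the first. There is no residue at $w_2=0$ or $w_1=\infty$, where $\kappa_{12}$ vanishes. The points $w_1=1/(qx)$ with $x\in A$ lie inside the first curve.

Call the rational function (9) $C(u,v)$. We recover the overlap from $C(u,v)$ and $u+v$ in three steps.

*Deleting a variable.* If $(u+v)(z)>0$, send $z\to\infty$ and divide by $q^{(u+v)(z)}$. Otherwise send $z\to0$. We claim that this erases the coordinate $z$ from $u$ and $v$ in $C(u,v)$.

For the terms of (9) with $z\notin\{x,y\}$, this follows from $\varphi(\infty)=q$ and $\varphi(0)=1$. In a term with $x=z$, substitute $w_2=s/z$. In a term with $y=z$, substitute $w_1=s/z$. The residues become integrals over fixed small circles, on which $\kappa_{12}\to0$ and the other factors stay bounded. So these terms vanish in the limit.

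*Two variables.* Keep only two variables $x,y$ with $M=(u+v)(x)>0$ and $N=-(u+v)(y)>0$. Put $a=v(x)$ and $b=-u(y)$. The remaining function is zero unless $a,b\ge1$.

Suppose $a,b\ge1$, and let $t=y/x$ be small. Then (9) is the integral over circles with $|x|^{-1}<|w_2|<q|w_1|<|y|^{-1}$. Define $c_\nu(a)$ by
$$\sum_{\nu\ge0} c_\nu(a)s^\nu=\Bigl(\frac{1-s/q}{1-s}\Bigr)^a.$$
Expand $\kappa_{12}=(1-q)\sum_{m\ge1}(w_2/(qw_1))^m$ and take constant terms. This gives
$$(1-q)q^M\sum_{m\ge1}\sum_{\mu,\nu\ge0}q^{\mu+\nu}t^{m+\mu+\nu}\,c_\mu(M-a)\,c_{\mu+m}(b)\,c_{\nu+m}(a)\,c_\nu(N-b).$$
Put $\alpha=1-q^{-1}$ and $\beta=(1+q^{-1})/2$. Then $c_1(a)=a\alpha$ and $c_2(a)=a\alpha(\beta+a\alpha/2)$.

The coefficient of $t$ is $(1-q)q^M\alpha^2ab$, which is nonzero. So the covariance determines $A\times B$, and in particular whether the pair is separated. It also determines $ab$ for each $(x,y)\in A\times B$.

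The ratio of the coefficient of $t^2$ to that of $t$ is
$$\Bigl(\beta+\frac{a\alpha}2\Bigr)\Bigl(\beta+\frac{b\alpha}2\Bigr)+q\alpha\Bigl[(M-a)\Bigl(\beta+\frac{b\alpha}2\Bigr)+(N-b)\Bigl(\beta+\frac{a\alpha}2\Bigr)\Bigr].$$
Up to terms depending only on $q,M,N,ab$, this equals
$$\frac\alpha2\bigl[(1-2q)\beta\,(a+b)+(q-1)(Mb+Na)\bigr].$$
Since $q$ is a variable, both $a+b$ and $Mb+Na$ are determined.

Thus $(a,b)$ is determined unless $a\ne b$ and $M=N$. In that case the inequalities $M\ge2a$ and $N\ge2b$ give $M=N\ge4$, which (U) excludes. So, for a pair that is not separated, $u$ and $v$ are determined on $A\cup B$.

*Three variables.* Keep only $x\in A$, $y\in B$ and one variable $z\notin A\cup B$. Set $x=\Lambda$, $y=1/\Lambda$, $z=1$, and substitute $w_1=\Lambda s_1$, $w_2=s_2/\Lambda$.

Let $\Lambda\to\infty$. On small circles around $s_1=1/q$ and $s_2=1$, the function $\Lambda^2\kappa_{12}$ and the factors belonging to $x,y$ converge uniformly. The extra factor $\varphi(w_1)^{u(z)}\varphi(w_2)^{v(z)}$ tends to $q^{u(z)}$. So $\lim\Lambda^2C$ is $q^{u(z)}$ times the nonzero coefficient of $t$ found above. This determines $u(z)$, and hence $v(z)$.

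We conclude that $\Omega_{kl}=\Omega'_{kl}$. Since (a) trivially implies (b), Theorem 1 is proved. ∎

## 7. Proofs of the corollaries

*Proof of Corollary 2.* On a skew domain, $\delta_k$ is the sum of $e_x$ over the rows of $R_k$ minus the sum of $e_y$ over its columns.

If $R_k$ and $R_l$ share no column, then $\delta^+_{kl}\ge0$. If they share no row, then $\delta^-_{kl}\le0$. Otherwise the pair is not separated. In that case the column part of $-\delta^+_{kl}$ counts the column rapidities of $R_k\cap R_l$, and the row part of $\delta^-_{kl}$ counts its row rapidities. The identity $\delta^+_{kl}+\delta^-_{kl}=\delta_k+\delta_l$ gives the remaining entries.

So the data in the corollary determine the data in (c), and Theorem 1 applies. ∎

*Proof of Corollary 3.* By §6.1, corresponding heights either have the same mixed vector $\delta$, or both have non-mixed vectors. In the second case they are equal constants by Remark 6, and we discard them.

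Members of different boxes $I_a\times J_a$ are crossing in both models. For two members of the same box, the vectors $\delta^\pm_{kl}$ are themselves values of $\delta$ on that box. Hence (c) holds, and the joint laws agree.

A further vertex at a level $\ell$ interior to $J_a$ changes only the heights $h(\cdot,\ell)$, and $\ell$ lies in no other $J_b$. The heights on $I_a\times J_a$ record which cutoffs in $I_a$ each of the two colors at the vertex exceeds. If they exceed the same cutoffs, exchanging them changes no recorded height. Otherwise their order is known, and so is the probability of exchange.

So the recorded heights evolve as a Markov chain, with the same initial law and the same transitions in both models. ∎

To recover [BGW, Theorem 1.2], take $g=3$ and $(\Delta_1,\Delta_2,\Delta_3)=(0,1,0)$. In the notation of that theorem, choose the outgoing boundary to run down the vertical axis, right to $\mathcal U'_\iota$, down through $\mathcal U_\iota$ to just above row $k_\iota$, and then right.

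Let $J_1$ be the part of this boundary ending at $\mathcal U'_\iota$, let $J_2=\{\mathcal U_\iota\}$, and let $J_3$ be the part starting at $\mathcal U_\iota$. Use the color cutoffs $\le k_\iota$, $=k_\iota$ and $>k_\iota$ respectively.

Each rectangle of the first box contains both swapped rows, and each rectangle of the third contains neither. The shifted rectangle keeps its rapidities because of the swap. So the marginals match. The remaining observation points are reached by adding vertices inside $J_1$ and $J_3$, and none of these vertices lies in a swapped row.
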